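\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nt}[1]{\mathsf{#1}}
\newcommand{\num}[1]{\langle #1\rangle}
\DeclareMathOperator{\val}{val}

\title{Regularity Problems for Order-Two Recursion Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A tree is regular if it has finitely many distinct subtrees. Regularity is
decidable for the trees of first-order recursion schemes, and the question is
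open at order two. We prove that at order two it is undecidable once a null
set of branches is disregarded. In fact, no algorithm separates the safe
order-two schemes in whose tree almost every branch enters a regular subtree
from those whose tree has no regular subtree at all. The order is optimal,
since the existence of a regular subtree is decidable at order one. We do not
determine whether regularity itself is decidable at order two, but we prove
that it is at least as hard as the Skolem problem for linear recurrences.
Likewise, ultimate periodicity of infinite words generated at order three is
at least as hard as the Skolem problem for polynomial recurrences.
\end{abstract}

\section{Introduction}

This paper studies the question of when a recursive program with functional
parameters has finite-state behaviour. The programs are the higher-order
recursion schemes of W.~Damm~\cite{Da}, the behaviour of a scheme is the tree
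it generates, and finite-state means that this tree is \emph{regular}, i.e.,
has finitely many distinct subtrees. Our main construction turns a system of
counters with linear updates into a scheme of order two whose tree becomes
regular exactly along those runs on which two of the counters meet.

We now describe the problem in more detail. At order one, regularity is
decidable by the theorem of R.~E.~Stearns on deterministic pushdown
automata~\cite{St}, see also~\cite{Va,Co}. At every order one can decide
whether the tree equals a \emph{given} regular tree, by the model-checking
theorem of C.-H.~L.~Ong~\cite{On}. Regularity is therefore semi-decidable.
Whether it is decidable at order two is, to our knowledge, open. The
difficulty is that a tree can be regular because two arguments, computed in
different ways, happen to be equal.

\begin{exa}\label{ex:tm}
Let $a$ and $b$ be unary terminals, and consider the rules
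\[
F\,f\,g\to f\bigl(F\,(\nt{Comp}\,f\,g)\,(\nt{Comp}\,g\,f)\bigr),
\qquad \nt{Comp}\,f\,g\,x\to f\,(g\,x).
\]
The term $F\,a\,b$ generates the word $a\cdot ab\cdot abba\cdots$. It contains
all prefixes of the cube-free Thue--Morse word as factors, so it is not
ultimately periodic. In contrast, if $F$ is called with two equal nonempty
words~$u$, however long, the result is~$u^\omega$.
\end{exa}

We want two such arguments to become equal when two unbounded counters
coincide. A counter cannot be used for iterating $f$, since that would require
order three. Instead we let it mark one entry of an infinite list, which has
$g$ in the marked entry and $f$ in all the others. As long as $f\ne g$, the
list determines the counter. Once $f=g$, all counters give the same list, so
their further growth leaves no trace in the tree.

Call a tree \emph{almost regular} if a random branch enters a regular subtree
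with probability one. Our results are the following. All the lower bounds hold
for safe and productive schemes.
\begin{enumerate}[(1)]
\item No algorithm separates the order-two schemes with an almost regular tree
from those whose tree has no regular subtree (Theorem~\ref{thm:pcp}). The
existence of a regular subtree is decidable at order one and
$\Sigma^0_1$-complete at every higher order (Corollary~\ref{cor:class}).
\item The Skolem problem for linear recurrences reduces in polynomial time to
regularity at order two (Theorem~\ref{thm:skolem}).
\item The Skolem problem for polynomial recurrences reduces to ultimate
periodicity of infinite words at order three (Theorem~\ref{thm:words}).
\end{enumerate}
Item (1) is a complete answer for regular subtrees. For regularity itself we
fall short of an answer: item (2) shows only that an algorithm would also
solve the Skolem problem, whose decidability is a long-standing open question,
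see~\cite{OW}.

\smallskip\noindent
\textbf{Related Work.}
Equivalence of schemes is decidable at order one by the theorem of
G.~S\'enizergues~\cite{Se}. M.~Xiao and Y.~Sun~\cite{XS} recently proved it
undecidable at order four, adapting a construction of A.~Boiret,
R.~Pi\'orkowski and J.~Schmude~\cite{BPS}. As in~\cite{XS}, we generate all
runs as branches and represent integers by pairs of natural numbers. The idea
of making a zero permanent by multiplication occurs in~\cite{BPS,XS}, and it
is used for a reduction from the Skolem problem by J.~M\"ullner,
M.~Moosbrugger and L.~Kov\'acs~\cite{MMK}. Our lists are a substitute for this
multiplication that is available at order two. At that order, C.~Broadbent and
S.~G\"oller~\cite{BG} proved bisimilarity of pushdown automata undecidable;
their proof uses nondeterminism, whereas our schemes are deterministic.
Ultimate periodicity of morphic words is decidable by results of
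F.~Durand~\cite{Du} and I.~Mitrofanov~\cite{Mi}. Such words are generated at
order two, and item (3) concerns the next order.

\section{Trees and Schemes}

\begin{notation}\hfill
\begin{enumerate}[(1)]
\item Trees are ordered, possibly infinite, and labelled in a finite ranked
alphabet of \emph{terminals}. Leaves may also be labelled by variables. For a
tree $C$ in the variables $x_1,\dots,x_n$ we write $C(t_1,\dots,t_n)$ for the
result of simultaneous substitution. If $x$ occurs in $C(x)$, then $t$ is a
subtree of $C(t)$ and the map $t\mapsto C(t)$ is injective.
\item The root has depth $0$. We write $s\equiv_n t$ if $s$ and $t$ agree on
all nodes of depth less than~$n$.
\item A system of equations $X_j=C_j$, where $j$ ranges over an arbitrary set
and the $C_j$ are trees in the unknowns, is \emph{guarded} if no $C_j$ is a
single unknown. Such a system has a unique solution, because the solution up
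to depth $n$ determines it up to depth $n+1$.
\end{enumerate}
\end{notation}

The following facts are classical, see~\cite{Co}.

\begin{lem}\label{lem:reg}\hfill
\begin{enumerate}[\upshape(a)]
\item If $C,t_1,\dots,t_n$ are regular, then so is $C(t_1,\dots,t_n)$.
\item If $C(x)\neq x$ is regular, then so is the solution of $R=C(R)$.
\item For a regular tree there is an $n$ such that any two of its subtrees
related by $\equiv_n$ are equal.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), every subtree is a subtree of some $t_j$ or has the form
$C'(t_1,\dots,t_n)$ for a subtree $C'$ of $C$. In (b), the trees $C'(R)$,
for subtrees $C'$ of $C$, form a finite set which contains $R$ and is closed
under immediate subtrees. For (c), choose $n$ so as to separate each of the
finitely many pairs of distinct subtrees.
\end{proof}

\begin{defi}
The \emph{random branch} of a tree starts at the root and repeatedly moves to
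a uniformly chosen child, stopping only at a leaf. The tree is called
\begin{enumerate}[(1)]
\item \emph{almost regular} if with probability one the branch visits a node
whose subtree is regular,
\item \emph{exiting} if with probability one the branch stops at a variable.
\end{enumerate}
\end{defi}

\begin{rem}\label{rem:exit}
Substituting exiting trees for the variables of an exiting tree yields an
exiting tree. Every subtree of an exiting tree contains a variable, because
every node is visited with positive probability.
\end{rem}

\begin{defi}[see \cite{Da,KNU}]
Simple types are built from the type $o$ of trees. The order of $o$ is $0$,
and the order of $\tau_1\to\dots\to\tau_n\to o$, for $n\ge1$, is one more than
the largest order of the~$\tau_j$. A \emph{recursion scheme} has finitely many
typed nonterminals, including a start symbol $S:o$. Each nonterminal $F$ has
one rule $F\,z_1\dots z_n\to t$, where $t$ is an applicative term of type $o$
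built from terminals, nonterminals and the parameters $z_j$. The \emph{order}
of the scheme is the largest order of a nonterminal.

A type is \emph{homogeneous} if its argument types are homogeneous and have
non-increasing orders. The scheme is \emph{safe} if all types are homogeneous
and no subterm in argument position contains a parameter of order smaller than
its own.
\end{defi}

\begin{rem}\label{rem:sem}
The \emph{tree of a scheme} is obtained by rewriting $S$ indefinitely, with
$\bot$ at the positions where no terminal ever appears. Equivalently~\cite{Da},
it is the value of $S$ in the least solution of the rules. Here $o$ is
interpreted as the CPO of trees with possible leaves $\bot$, terminals as tree
constructors, and function types by continuous functions. The scheme is
\emph{productive} if its tree does not contain~$\bot$. In all decision problems
below the input schemes are assumed productive.
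\end{rem}

We use two known results, both for upper bounds only.

\begin{thm}[see \cite{St,Co}]\label{thm:stearns}
It is decidable whether the tree of a scheme of order at most one is regular.
\end{thm}

\begin{thm}[see \cite{On}]\label{thm:ong}
It is decidable whether the tree of a given scheme satisfies a given sentence
of monadic second-order logic.
\end{thm}

\section{Counters as Lists}\label{sec:lists}

In this section and the next, the terminals are two unary symbols $a,b$ and a
binary symbol $c$. We read $c(s,t)$ as the list with head $s$ and tail~$t$.

\begin{defi}
A \emph{counter system} consists of a vector $v_\eps\in\nn^k$, where $k\ge2$,
and matrices $M_1,\dots,M_m\in\nn^{k\times k}$, where $m\ge1$. For words $w$
over $\{1,\dots,m\}$ and letters $i$ we put
\[v_{wi}=M_iv_w,\]
and we denote the first two coordinates of $v_w$ by $p(w)$ and $q(w)$. The
word $w$ is a \emph{tie} if $p(w)=q(w)$. It is \emph{dead} if one of its
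proper prefixes is a tie, and \emph{live} otherwise.
\end{defi}

\begin{notation}
Let $L(x)$ be the infinite list defined by $L(x)=c(x,L(x))$. For $n\in\nn$ we
define
\begin{gather*}
\num{0}(x,y)=y,\qquad \num{n+1}(x,y)=c\bigl(x,\num{n}(x,y)\bigr),\\
E_n(x,y)=\num{n}\bigl(x,c(y,L(x))\bigr).
\end{gather*}
Thus $E_n$ is the infinite list whose entry number $n$, counted from $0$, is
$y$ and whose other entries are $x$. Further, put
\[
D(x_1,\dots,x_m)=c\bigl(x_1,c(x_2,\dots c(x_{m-1},L(x_m))\dots)\bigr),
\]
which for $m=1$ means $L(x_1)$. The trees $L$, $E_n$ and $D$ are regular and
exiting.
\end{notation}

\begin{rem}
Comparing the lists entry by entry, we obtain for all trees $s,t$
\begin{gather}
\num{n}\bigl(s,\num{n'}(s,t)\bigr)=\num{n+n'}(s,t),\label{eq:add}\\
E_n(s,s)=L(s)=D(s,\dots,s),\label{eq:absorb}\\
E_n(s,t)=E_{n'}(s,t)\quad\text{iff}\quad n=n'\ \text{ or }\ s=t.
\label{eq:test}
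\end{gather}
The last property replaces the fact that a product vanishes iff one of its
factors does.
\end{rem}

\begin{notation}
Given a counter system, we define trees $A_w$ and $B_w$ in the variable $x$,
called \emph{blocks}, by $A_\eps=a(x)$, $B_\eps=b(x)$ and
\begin{equation}\label{eq:blocks}
A_{wi}=A_w\bigl(E_{p(w)}(A_w,B_w)\bigr),\qquad
B_{wi}=A_w\bigl(E_{q(w)}(A_w,B_w)\bigr).
\end{equation}
\end{notation}

\begin{lem}\label{lem:blocks}
For every word $w$, letter $i$ and tree $t$ the following hold.
\begin{enumerate}[\upshape(a)]
\item $A_w$ and $B_w$ are regular and exiting, and all occurrences of $x$ in
them have depth at least $2^{|w|}$.
\item $A_{wi}(t)\equiv_{2^{|w|}}B_{wi}(t)$.
\item If $w$ is dead, then $A_w=B_w$ and $A_{wi}=A_w(L(A_w))$.
\item If $w$ is live, then $A_w(t)\neq B_w(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) This follows by induction on $w$ from \eqref{eq:blocks},
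Lemma~\ref{lem:reg}(a) and Remark~\ref{rem:exit}. For the depth, a path to $x$
in $A_{wi}$ or $B_{wi}$ runs first through $A_w$ and later through $A_w$
or~$B_w$.

(b) Both trees are obtained by substitution into $A_w$, so (a) applies.

(c) We use induction on $w$. A dead word has the form $w=uj$ where $u$ is a
tie or is dead. In the first case $p(u)=q(u)$, and in the second case
$A_u=B_u$. Either way, \eqref{eq:test} and \eqref{eq:blocks} give $A_w=B_w$.
The formula for $A_{wi}$ now follows from~\eqref{eq:absorb}.

(d) For $w=\eps$ the roots differ. If $w=uj$ is live, then $u$ is live and
$p(u)\ne q(u)$. By induction $A_u(t)\ne B_u(t)$, so \eqref{eq:test} yields
\[
E_{p(u)}\bigl(A_u(t),B_u(t)\bigr)\neq E_{q(u)}\bigl(A_u(t),B_u(t)\bigr).
\]
By (a) the variable $x$ occurs in $A_u$. Substitution into $A_u$ is therefore
injective, whence $A_w(t)\ne B_w(t)$.
\end{proof}

\begin{defi}
We denote by $(T_w)_w$ the unique solution of the guarded system
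\begin{equation}\label{eq:T}
T_w=A_w\bigl(D(T_{w1},\dots,T_{wm})\bigr),
\end{equation}
and we call $T_\eps$ the \emph{tree of the counter system}. Observe that
$T_{wu}$ is a subtree of $T_w$ for every word~$u$.
\end{defi}

\begin{prop}\label{prop:scheme}
From a counter system, with numbers written in binary, one can construct in
polynomial time a safe and productive scheme of order two whose tree
is~$T_\eps$.
\end{prop}

\begin{proof}
(1) We use parameters $x,y$ of type $o$, parameters $f,g$ of type $o\to o$,
and parameters $\gamma,\delta,\gamma_j$ of type $o\to o\to o$. The auxiliary
rules are
\begin{align*}
\nt{List}\,x&\to c\,x\,(\nt{List}\,x),\\
\nt{Zero}\,x\,y&\to y,\\
\nt{Add}\,\gamma\,\delta\,x\,y&\to\gamma\,x\,(\delta\,x\,y),\\
\nt{Dbl}\,\gamma\,x\,y&\to\gamma\,x\,(\gamma\,x\,y),\\
\nt{Next}\,\gamma\,f\,g\,x&\to
 f\bigl(\gamma\,(f\,x)\,(c\,(g\,x)\,(\nt{List}\,(f\,x)))\bigr).
\end{align*}
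Define terms $n\cdot\gamma$ of size logarithmic in $n$ by
$0\cdot\gamma=\nt{Zero}$ and
\[
(2n+1)\cdot\gamma=\nt{Add}\,\gamma\,((2n)\cdot\gamma),\qquad
(2n+2)\cdot\gamma=\nt{Dbl}\,((n+1)\cdot\gamma).
\]
Let $s_{ij}$ be the term $\sum_l M_i[j,l]\cdot\gamma_l$, the sum being formed
with $\nt{Add}$, and put
\[
t_i=F\,s_{i1}\dots s_{ik}\,(\nt{Next}\,\gamma_1\,f\,g)\,
(\nt{Next}\,\gamma_2\,f\,g).
\]
The two remaining rules are
\begin{align*}
F\,\gamma_1\dots\gamma_k\,f\,g&\to
 f\bigl(c\,t_1\,(c\,t_2\dots(c\,t_{m-1}\,(\nt{List}\,t_m))\dots)\bigr),\\
S&\to F\,(v_\eps[1]\cdot c)\dots(v_\eps[k]\cdot c)\,a\,b.
\end{align*}
All types are homogeneous and of order at most two. Every argument has order
$0$ or $1$, and those of order $1$ contain no parameter of type $o$. Hence the
scheme is safe.

(2) Consider the least solution of the rules, see Remark~\ref{rem:sem}, and
identify a tree with variables with its substitution function. Then
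$\nt{List}$ denotes $L$, $\nt{Zero}$ denotes $\num0$, and $c$ denotes
$\num1$. By \eqref{eq:add}, $\nt{Add}$ and $\nt{Dbl}$ act on the functions
$\num n$ as addition and doubling. Moreover,
\[\nt{Next}\,\num n\,A_w\,B_w=A_w\bigl(E_n(A_w,B_w)\bigr).\]
Let $X_w$ be the value of $F$ at the arguments
$\num{v_w[1]},\dots,\num{v_w[k]},A_w,B_w$. At these arguments $s_{ij}$ has the
value $\num{v_{wi}[j]}$, and so $t_i$ has the value $X_{wi}$. The rule for $F$
thus says that $(X_w)_w$ solves~\eqref{eq:T}. A guarded system has only one
solution even if $\bot$ is admitted as a label, so $X_w=T_w$. In particular
$S$ denotes $T_\eps$, which does not contain~$\bot$.
\end{proof}

\section{The Regularity Criterion}

We fix a counter system and determine where its tree is regular.

\begin{thm}\label{thm:crit}
The tree $T_w$ is regular iff only finitely many live words have $w$ as a
prefix.
\end{thm}

\begin{proof}
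(1) Suppose first that $w$ is dead. Let $R$ be the solution of
$R=A_w(L(R))$. It is regular by Lemmas \ref{lem:blocks}(a)
and~\ref{lem:reg}(a),(b). We claim that
\[A_{wu}(L(R))=R\qquad\text{for all words }u.\]
For $u=\eps$ this is the definition of $R$. Since $wu$ is dead,
Lemma~\ref{lem:blocks}(c) gives the induction step:
\[
A_{wui}(L(R))=A_{wu}\bigl(L(A_{wu}(L(R)))\bigr)=A_{wu}(L(R))=R.
\]
By \eqref{eq:absorb} we have $L(R)=D(R,\dots,R)$. Hence the constant family
$R$ solves those equations \eqref{eq:T} that are indexed by the words $wu$.
They form a guarded system on their own, and so $T_w=R$.

(2) Suppose that the number of live words with prefix $w$ is finite. We prove
by induction on this number that $T_w$ is regular. If $w$ is dead, use (1).
If $w$ is live, the number is smaller for each $wi$, so all $T_{wi}$ are
regular. Then $T_w$ is regular by \eqref{eq:T} and Lemma~\ref{lem:reg}(a).

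(3) Suppose that the number is infinite, and let $n$ be arbitrary. Choose a
live word $u$ with prefix $w$ and $|u|>n$. Put
$Y=D(T_{u11},\dots,T_{u1m})$. By \eqref{eq:T} and \eqref{eq:blocks}, the tree
$T_w$ has the subtree
\[
T_{u1}=A_{u1}(Y)=A_u\bigl(E_{p(u)}(A_u(Y),B_u(Y))\bigr).
\]
The variable $x$ occurs in $A_u$, and both variables occur in $E_{p(u)}$.
Therefore $A_u(Y)$ and $B_u(Y)$ are subtrees of $T_w$. They are distinct by
Lemma~\ref{lem:blocks}(d), and $A_u(Y)\equiv_{2^n}B_u(Y)$ by
Lemma~\ref{lem:blocks}(b). As $n$ was arbitrary, Lemma~\ref{lem:reg}(c) shows
that $T_w$ is not regular.
\end{proof}

\begin{cor}\label{cor:crit}\hfill
\begin{enumerate}[\upshape(a)]
\item $T_\eps$ is regular iff every infinite word has a prefix which is a tie.
\item If there is no tie, then no subtree of $T_\eps$ is regular.
\item If there is a word $u$ such that $wu$ is a tie for all $w$, then
$T_\eps$ is almost regular.
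\end{enumerate}
\end{cor}

\begin{proof}
(a) The live words are closed under prefixes. By K\"onig's Lemma there are
infinitely many of them iff some infinite word has no tie among its prefixes.

(b) All words are live, so no $T_w$ is regular. It suffices to show that every
subtree of $T_\eps$ contains some $T_w$. Consider the trees
$C(T_{w1},\dots,T_{wm})$ where $w$ is a word and $C$ is a subtree of
$A_w(D(x_1,\dots,x_m))$ other than a variable. By \eqref{eq:T} they include
all $T_w$ and are closed under immediate subtrees. Thus they include all
subtrees of $T_\eps$. By Remark~\ref{rem:exit} each such $C$ contains a
variable, so each of these trees contains some~$T_{wi}$.

(c) A random branch that has reached the root of $T_w$ leaves the block $A_w$
with probability one and enters the list $D$. It then reaches $T_{wi}$ through
the variable $x_i$, with probability $2^{-i}$ for $i<m$ and $2^{-(m-1)}$ for
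$i=m$. These probabilities do not depend on the past. Almost every branch of
$T_\eps$ thus spells an infinite word whose letters are independent and
identically distributed, each letter having positive probability. With
probability one this word has a prefix of the form $wui$. That prefix is dead,
so the branch enters the regular subtree~$T_{wui}$.
\end{proof}

\section{Decision Problems}

We now apply the criterion to two kinds of counter systems. The first comes
from Post's correspondence problem, by the usual positional encoding of words
into matrices, cf.~\cite{Pa}.

\begin{thm}\label{thm:pcp}
From an instance of Post's correspondence problem one can construct a safe and
productive scheme of order two whose tree is almost regular if the instance
has a solution, and has no regular subtree otherwise.
\end{thm}

\begin{proof}
The instance consists of morphisms
$g,h\colon\{1,\dots,n\}^*\to\{1,2\}^*$, and a solution is a nonempty word $u$
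with $g(u)=h(u)$. Let $\val(z)$ be the value of $z\in\{1,2\}^*$ in base three.
Since the digit $0$ is not used, $\val$ is injective.

We form a counter system with $m=n+1$ letters, writing $\#$ for the last one.
Its coordinates are $(p,q,r,e)$, and $v_\eps=(0,1,0,1)$. A letter $i\le n$
sends $(p,q,r,e)$ to $(p',r',r',e)$, where
\[
p'=3^{|g(i)|}\,p+\val(g(i))\,e,\qquad r'=3^{|h(i)|}\,r+\val(h(i))\,e.
\]
The letter $\#$ sends $(p,q,r,e)$ to $(0,e,0,e)$. These maps are linear with
natural coefficients.

We have $v_{w\#}=v_\eps$ for all $w$, and $\eps$ is not a tie. For a nonempty
word $u$ without $\#$ we have $p(u)=\val(g(u))$ and $q(u)=\val(h(u))$.
Consequently, a word is a tie iff its longest suffix without $\#$ is a
solution. If there is no solution, there is no tie. If $u$ is a solution, then
$w\#u$ is a tie for every $w$. Now apply Corollary~\ref{cor:crit}(b),(c) and
Proposition~\ref{prop:scheme}.
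\end{proof}

No such construction exists at order one, as we show next.

\begin{prop}\label{prop:one}
It is decidable whether the tree of a scheme of order at most one has a
regular subtree.
\end{prop}

\begin{proof}
(1) All parameters have type $o$, and each nonterminal denotes a tree in its
parameters. Call a parameter \emph{visible} if it occurs in that tree. This
happens iff it occurs in one of the approximations of the least solution.
Hence the visible parameters form the least set with the following property:
a parameter of $F$ belongs to the set whenever it has an occurrence in the
right-hand side of $F$ that is reached from the root through arguments of
terminals and through arguments of nonterminals corresponding to members of
the set. This set is computable by iteration.

Delete all other parameters together with the corresponding arguments. Then
delete the nonterminals that cannot be reached from $S$ through right-hand
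sides. The tree $T$ of the scheme is unchanged. As all parameters are now
visible, the tree of every subterm of type $o$ of a closed term is a subtree
of the tree of that term.

(2) Let $N$ be the finite set of nullary symbols, terminal or not, that occur
in the resulting scheme. Every subtree of $T$ is the tree of a finite closed
term. Indeed, by productivity a term whose tree is a subtree of $T$ rewrites
to a term headed by a terminal, whose arguments denote the immediate subtrees.
Every finite closed term contains a nullary symbol. Thus every subtree of $T$
contains the tree of a member of~$N$.

Conversely, every symbol of the scheme heads a closed term whose tree is a
subtree of $T$. This is clear for $S$, and if it holds for $F$, then applying
the rule of $F$ and using (1) shows that it holds for every symbol in the
right-hand side of $F$. So the trees of all members of $N$ are subtrees of~$T$.

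It follows that $T$ has a regular subtree iff some member of $N$ has a regular
tree. This is decidable by Theorem~\ref{thm:stearns}.
\end{proof}

\begin{cor}\label{cor:class}
The existence of a regular subtree in the tree of a scheme of order at most
$n$ is decidable for $n\le1$ and $\Sigma^0_1$-complete for every $n\ge2$.
Almost regularity is undecidable for every $n\ge2$. Both lower bounds hold for
safe schemes.
\end{cor}

\begin{proof}
An almost regular tree has a regular subtree, and Post's correspondence
problem is $\Sigma^0_1$-complete. So Theorem~\ref{thm:pcp} gives both lower
bounds. The case $n\le1$ is Proposition~\ref{prop:one}. For membership in
$\Sigma^0_1$, enumerate all pairs of an address and a finite graph
representing a regular tree $R$. The statement that the subtree at this
address equals $R$ is expressible in monadic second-order logic, with one set
variable for each vertex of the graph. It is therefore decidable by
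Theorem~\ref{thm:ong}.
\end{proof}

\begin{defi}[see \cite{OW}]
The \emph{Skolem problem} asks, for an integer sequence given by initial
values $u_0,\dots,u_{d-1}$ and a recurrence
$u_{n+d}=\sum_{j<d}\alpha_ju_{n+j}$ with $\alpha_j\in\zz$, whether $u_n=0$ for
some~$n$.
\end{defi}

\begin{thm}\label{thm:skolem}
The Skolem problem is many-one reducible, in polynomial time, to the
regularity problem for safe and productive schemes of order two.
\end{thm}

\begin{proof}
Let $C$ be the companion matrix of the recurrence and $z$ the vector of
initial values, so that $u_n$ is the first coordinate of $C^nz$. Write
$C=C^+-C^-$ and $z=z^+-z^-$ with natural entries. Consider the counter system
with one letter given by
\[
M_1=\begin{pmatrix}C^+&C^-\\C^-&C^+\end{pmatrix},\qquad
v_\eps=\begin{pmatrix}z^+\\z^-\end{pmatrix}.
\]
By induction on $n$, the upper half of $M_1^nv_\eps$ minus its lower half is
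$C^nz$. Renumber the coordinates so that $p$ and $q$ are the first coordinates
of the two halves. Then the word of length $n$ is a tie iff $u_n=0$. There is
only one infinite word, so by Corollary~\ref{cor:crit}(a) the tree $T_\eps$ is
regular iff some $u_n$ vanishes. Proposition~\ref{prop:scheme} provides the
scheme.
\end{proof}

\begin{rem}
Safe schemes of order $n$ can be effectively translated into deterministic
pushdown automata of order $n$ generating the same tree~\cite{KNU}. Hence
Theorems \ref{thm:pcp} and~\ref{thm:skolem} also give computable reductions
for the trees of deterministic order-two pushdown automata without collapse.
\end{rem}

\section{Infinite Words}

If all terminals are unary, the tree of a productive scheme is an infinite
word, and it is regular iff it is ultimately periodic. The lists of
Section~\ref{sec:lists} are then not available. At order three we can use
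Church numerals in their place, and these can also be multiplied.

\begin{defi}[cf.\ \cite{CMPPS}]
A \emph{polynomial recurrence} is given by a vector $z_0\in\zz^d$ and a map
$P\colon\zz^d\to\zz^d$ whose components are polynomials with integer
coefficients; we put $z_{n+1}=P(z_n)$. Its \emph{Skolem problem} asks whether
the first coordinate of some $z_n$ is zero.
\end{defi}

\begin{thm}\label{thm:words}
The Skolem problem for polynomial recurrences is many-one reducible to
ultimate periodicity of the words over $\{a,b\}$ generated by safe and
productive schemes of order three.
\end{thm}

\begin{proof}
(1) Sorting monomials by sign, we find polynomials $Q_1,\dots,Q_{2d}$ with
natural coefficients such that
\[P_j(X-Y)=Q_j(X,Y)-Q_{d+j}(X,Y)\qquad(j=1,\dots,d).\]
Choose $v_0\in\nn^{2d}$ whose two halves have difference $z_0$, and put
$v_{n+1}=Q(v_n)$. Then the halves of $v_n$ have difference $z_n$. Put
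$p_n=v_n[1]$ and $q_n=v_n[d+1]$, so that the question is whether $p_n=q_n$ for
some $n$. Define finite words by $U_0=a$, $V_0=b$ and
\[
U_{n+1}=U_n^{\,p_n+1}\,V_n\,U_n^{\,q_n},\qquad
V_{n+1}=U_n^{\,q_n+1}\,V_n\,U_n^{\,p_n}.
\]
By induction $|U_n|=|V_n|\ge2^n$. Let $W=U_0U_1U_2\cdots$.

(2) We construct a scheme for $W$. Let $\mu,\nu,\nu_j$ have the type
$(o\to o)\to o\to o$ of Church numerals, and take the rules
\begin{gather*}
\nt{Nil}\,f\,x\to x,\qquad \nt{One}\,f\,x\to f\,x,\\
\nt{Sum}\,\mu\,\nu\,f\,x\to\mu\,f\,(\nu\,f\,x),\qquad
\nt{Prod}\,\mu\,\nu\,f\,x\to\mu\,(\nu\,f)\,x,\\
\nt{Mix}\,\mu\,\nu\,f\,g\,x\to f\bigl(\mu\,f\,(g\,(\nu\,f\,x))\bigr).
\end{gather*}
If $n$ is represented by $f\mapsto f^n$, the first four nonterminals denote
$0$, $1$, addition and multiplication. With them we write terms $r_j$ for the
numbers $v_0[j]$ and terms $s_j$ for the polynomials
$Q_j(\nu_1,\dots,\nu_{2d})$. The remaining rules are
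\begin{align*}
G\,\nu_1\dots\nu_{2d}\,f\,g&\to f\bigl(G\,s_1\dots s_{2d}\,
(\nt{Mix}\,\nu_1\,\nu_{d+1}\,f\,g)\,(\nt{Mix}\,\nu_{d+1}\,\nu_1\,f\,g)\bigr),\\
S&\to G\,r_1\dots r_{2d}\,a\,b.
\end{align*}
The types are homogeneous and of order at most three. Arguments of order two
contain only parameters of order two, and arguments of order one contain no
parameter of type $o$. So the scheme is safe. The values $W_n$ of $G$ at
$v_n,U_n,V_n$ satisfy the guarded equations $W_n=U_nW_{n+1}$. Hence $S$
denotes $W_0=W$.

(3) If $p_n=q_n$, then $U_{n+1}=V_{n+1}$. All later $U_j$ and $V_j$ are then
powers of this word, and $W$ is ultimately periodic.

Suppose that $p_n\ne q_n$ for all $n$. Then $U_n\ne V_n$ for all $n$. Indeed,
cut $U_{n+1}$ and $V_{n+1}$ into pieces of length $|U_n|$; piece number
$p_n+2$ is $V_n$ in the former and $U_n$ in the latter, so the claim follows
by induction. Both $U_n$ and $V_n$ occur in $U_{n+1}$, and thus in $W$. For
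$n\ge1$ both begin with $U_{n-1}$. Consequently $W$ has two distinct suffixes
that agree on their first $2^{n-1}$ letters. By Lemma~\ref{lem:reg}(c), $W$ is
not ultimately periodic.
\end{proof}

\section{Conclusions}

We proved that two is the least order at which the existence of a regular
subtree is undecidable, and that at this order regularity up to a null set of
branches is undecidable as well. The proof rests on two properties of infinite
lists with a marked entry: they compare counters without arithmetic
\eqref{eq:test}, and they forget the counter once their entries agree
\eqref{eq:absorb}.

For regularity at order two, and for ultimate periodicity at order three, we
obtained reductions from Skolem problems, and decidability remains open. By
Corollary~\ref{cor:crit}(a), an algorithm for regularity at order two would
also decide, for an arbitrary counter system, whether every infinite word has
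a tie among its prefixes. The Skolem problem is the case of one letter. We do
not know whether this question is undecidable for larger alphabets; if it is,
then so is regularity at order two.

\begin{thebibliography}{99}

\bibitem{BPS} A.~Boiret, R.~Pi\'orkowski and J.~Schmude, Reducing transducer
equivalence to register automata problems solved by ``Hilbert Method'',
Proc.\ FSTTCS 2018.

\bibitem{BG} C.~Broadbent and S.~G\"oller, On bisimilarity of higher-order
pushdown automata: undecidability at order two, Proc.\ FSTTCS 2012.

\bibitem{CMPPS} M.~Cadilhac, F.~Mazowiecki, C.~Paperman, M.~Pilipczuk and
G.~S\'enizergues, On polynomial recursive sequences, Proc.\ ICALP 2020.

\bibitem{Co} B.~Courcelle, Fundamental properties of infinite trees,
Theoret.\ Comput.\ Sci.\ 25 (1983), 95--169.

\bibitem{Da} W.~Damm, The IO- and OI-hierarchies, Theoret.\ Comput.\ Sci.\ 20
(1982), 95--207.

\bibitem{Du} F.~Durand, Decidability of the HD0L ultimate periodicity problem,
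RAIRO Theor.\ Inform.\ Appl.\ 47 (2013), 201--214.

\bibitem{KNU} T.~Knapik, D.~Niwi\'nski and P.~Urzyczyn, Higher-order pushdown
trees are easy, Proc.\ FoSSaCS 2002.

\bibitem{Mi} I.~Mitrofanov, A proof for the decidability of HD0L ultimate
periodicity, preprint, 2011.

\bibitem{MMK} J.~M\"ullner, M.~Moosbrugger and L.~Kov\'acs, Strong invariants
are hard: on the hardness of strongest polynomial invariants for
(probabilistic) programs, Proc.\ POPL 2024.

\bibitem{On} C.-H.~L.~Ong, On model-checking trees generated by higher-order
recursion schemes, Proc.\ LICS 2006.

\bibitem{OW} J.~Ouaknine and J.~Worrell, Decision problems for linear
recurrence sequences, Proc.\ Reachability Problems 2012.

\bibitem{Pa} M.~S.~Paterson, Unsolvability in $3\times3$ matrices, Stud.\
Appl.\ Math.\ 49 (1970), 105--107.

\bibitem{Se} G.~S\'enizergues, $L(A)=L(B)$? Decidability results from complete
formal systems, Theoret.\ Comput.\ Sci.\ 251 (2001), 1--166.

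\bibitem{St} R.~E.~Stearns, A regularity test for pushdown machines,
Inform.\ and Control 11 (1967), 323--340.

\bibitem{Va} L.~G.~Valiant, Regularity and related problems for deterministic
pushdown automata, J.~ACM 22 (1975), 1--10.

\bibitem{XS} M.~Xiao and Y.~Sun, Tree equivalence of higher-order recursion
schemes is undecidable, arXiv:2610.39678, 2026.

\end{thebibliography}

\end{document}
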